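# The fractional nonlinear impurity: exact number of bound states and the sharp threshold for selftrapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an impurity of strength χ and nonlinearity exponent β in a chain governed by the fractional discrete Laplacian of exponent α. We prove that the phase of the lattice Green function is monotonic across the band. This gives the exact number of bound states for every 0 < α ≤ 1, every β ≥ 0 and both signs of χ, together with the stability of each branch. We then show that the threshold χ_c for bound states also controls the dynamics. Below it, the time-averaged probability at the impurity vanishes for every normalized initial condition. Above it, an open set of initial conditions stays trapped forever. This is proved for α ≥ 1/2 and β ≥ 2, and for a negative Kerr impurity at every α, where χ_c = α4^αV/2 and V is the coupling. For a positive Kerr impurity with α < 1/2 we obtain upper and lower bounds, which both tend to V as α → 0.

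## 1. Introduction

A single defect in a periodic chain can pull a mode out of the band and localize it. When the site energy of the defect depends on the local intensity, as in a doped waveguide or a loaded split-ring resonator, two questions arise. How many stationary modes does the defect support? And how strong must it be to retain part of an arbitrary excitation?

For nearest-neighbor coupling, the first question was answered with lattice Green functions [1]. Molina [2] applied that method to the fractional Laplacian. From numerical evaluation at several exponents, he reported one bound state for a linear impurity of any strength, and up to two for a Kerr impurity. In the fractional continuum, where scaling makes the modes explicit, their stability was classified by Ramadan and Stefanov [3]. The lattice has no such scaling.

Less is known about the second question. Yue, Molina, Kevrekidis and Karachalios [4] treated weak impurities in three dimensions by a contraction argument that does not apply to a chain. For the standard Kerr chain they obtained the necessary condition χ > 2V, but only by assuming that a trapped solution becomes stationary. For lattices that are nonlinear at every site, Weinstein [5] conjectured decay below the excitation threshold, and Hennig [6] reports such decay for high powers and nearest-neighbor coupling. Variational thresholds and small-data scattering on long-range lattices are studied in [7].

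Here we answer the first question for all parameters (Theorems 1 and 2). We answer the second exactly in the ranges given in the abstract (Theorem 3), with no assumption on the long-time behavior. To our knowledge, Theorem 3 is new even for α = 1.

## 2. The model

The evolution equation of Ref. [2] is

$$i\dot C_n+2VC_n-V[(-\Delta)^\alpha C]_n+\delta_{n,0}\,\chi|C_0|^\beta C_0=0 .\tag{1}$$

We set $V=1$, $W=4^\alpha$ and $b=\beta/2$. The norm $N=\sum|C_n|^2$ is conserved, so solutions in $\ell^2$ are global. Bound states are normalized to $N=1$ and counted up to a phase. Any other norm amounts to replacing χ by $\chi N^{b}$.

The operator $(-\Delta)^\alpha$ has Fourier symbol $|2\sin(k/2)|^{2\alpha}$ [8], so the band is $[2-W,2]$. Write $\hat C(k)=\sum C_ne^{-ikn}$, and let $\langle\cdot\rangle$ denote the average over $-\pi<k<\pi$. For χ ≥ 0 we pass to the variable $e^{-2it}C_n$, and for χ < 0 to $(-1)^ne^{i(2-W)t}\bar C_n$. In both cases Eq. (1) becomes

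$$i\partial_t\hat C=\epsilon(k)\hat C-f,\qquad f=|\chi||C_0|^\beta C_0,\qquad C_0=\langle\hat C\rangle .\tag{2}$$

Here $\epsilon=\epsilon_\pm$ according to the sign of χ:

$$\epsilon_+=|2\sin(k/2)|^{2\alpha},\qquad \epsilon_-=W-|2\cos(k/2)|^{2\alpha}.$$

Both functions increase from 0 to $W$ on $[0,\pi]$, with group velocity $v=\epsilon'$. Near $k=0$ we have $\epsilon\sim c|k|^{1/p}$, where

$$(p,c)=\Big(\frac1{2\alpha},1\Big)\ \text{for }\epsilon_+,\qquad (p,c)=\Big(\frac12,\frac{\alpha W}4\Big)\ \text{for }\epsilon_- .$$

Define

$$m_j(s)=\langle(s+\epsilon)^{-j}\rangle,\qquad g=m_1,\qquad F=1/g,$$

so that $g$ is the Green function at the impurity site. As $s\downarrow0$, rescaling $k$ gives

$$m_j(s)\sim\frac{p\,c^{-p}}{\pi}B(p,j-p)\,s^{p-j}\qquad(j>p),\tag{3}$$

where $B$ is the Beta function. For $j=p$ the divergence is logarithmic. For $j<p$, which occurs only for $\epsilon_+$, the limit is the Beta integral

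$$m_j(0)=\gamma_j\equiv\frac{\Gamma(1-2j\alpha)}{\Gamma(1-j\alpha)^2}.\tag{4}$$

A bound state $e^{ist}\phi$ of Eq. (2) has $\hat\phi\propto(s+\epsilon)^{-1}$. It requires $m_2(s)<\infty$, which excludes $-W<s<0$. It also requires $|\chi||\phi_0|^\beta g(s)=1$, which excludes $s\le-W$. Since normalization gives $|\phi_0|^2=m_1^2/m_2$, bound states correspond one to one to the roots $s\ge0$ of

$$|\chi|=Y(s)\equiv\frac{m_2^{\,b}}{m_1^{\beta+1}}=F\,(F')^{b}\tag{5}$$

with $m_2(s)<\infty$. This is the bound-state equation of Ref. [2]. The energy is $2+s$ for χ > 0 and $2-W-s$ for χ < 0.

Put $h=m_1/m_2=F/F'$ and $Q=m_1m_3/m_2^2-1$. From $m_j'=-jm_{j+1}$ we obtain

$$\frac{Y'}{Y}=\frac{1-\beta Q}{h},\qquad h'=1+2Q .\tag{6}$$

The number of roots is therefore controlled by $Q$, which does not depend on β.

**Lemma 1.** *For $0<\alpha\le1$ and either choice of ε, $Q(s)$ decreases strictly to zero on $s>0$.*

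*Proof.* We first compute the Green function of $\epsilon_+$ inside the band. Let α < 1 and $x>0$. In the $y$ plane cut along the negative axis, $1/(y^\alpha-x^\alpha)$ has a single pole and decays at infinity. Cauchy's formula gives a variant of Kato's resolvent formula [9]:

$$\frac1{y^\alpha-x^\alpha}=\frac{x^{1-\alpha}}{\alpha(y-x)}+\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{t^\alpha}{|t^\alpha e^{i\pi\alpha}-x^\alpha|^2}\,\frac{dt}{t+y}.\tag{7}$$

Set $x=2-2\cos k$ and $y=2-2\cos q$, and average over $q$. The principal value of the average of $1/(y-x)$ is zero, while the average of $1/(t+y)$ is $[t(t+4)]^{-1/2}$. Substituting $t=x\tau$ and using $v=\alpha x^{\alpha-1}\sqrt{x(4-x)}$, we find

$$g(-\epsilon_+(k)\pm i0)=\frac{\kappa(k)\mp i}{v(k)},\qquad 0<k<\pi,\tag{8}$$

where

$$\kappa(k)=\frac{\alpha\sin\pi\alpha}{\pi}\int_0^\infty\frac{\tau^{\alpha-1/2}}{|\tau^\alpha e^{i\pi\alpha}-1|^2}\;\frac{\cos(k/2)}{\sqrt{1+\tau\sin^2(k/2)}}\,d\tau .$$

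The integrand is positive and decreasing in $k$, so κ decreases to $\kappa(\pi)=0$. For α = 1, Eq. (8) holds with κ = 0.

Now let $\xi(E)=\pi^{-1}\arg F(-E+i0)$. This equals 0 for $E<0$, $\pi^{-1}\operatorname{arccot}\kappa$ for $0<E<W$, and 1 for $E>W$. Hence ξ is nondecreasing. The measure $d\xi$ is a probability measure on $[0,W]$ with exactly half its mass at $W$.

The function $F$ maps the upper half-plane into itself. For any such function the exponential representation [10] states that $F'/F=\int\xi(E)(s+E)^{-2}dE$. Integrating by parts,

$$\frac1{h}=n_1,\qquad n_j(s)\equiv\int\frac{d\xi(E)}{(s+E)^j}.$$

Since $g_-(s)=-g_+(-s-W)$, the same formula holds for $\epsilon_-$ with $E$ replaced by $W-E$ in the denominator. The measure is not a point mass, so the Cauchy–Schwarz inequality gives

$$2Q'=h''=\frac{2(n_2^2-n_1n_3)}{n_1^3}<0 .$$

Finally, $m_j\sim s^{-j}$ at large $s$, so $Q\to0$. ∎

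## 3. Results

Define

$$\beta_c=1/Q(0^+),\qquad \chi_e=Y(0^+),\qquad \chi_c=\inf_{s>0}Y(s).$$

These quantities depend on the sign of χ. The first two follow from Eqs. (3) and (4):

- For $p<1$, one has $Q(0^+)=p/[2(1-p)]$, and $Y$ behaves as a multiple of $s^{1-p-bp}$ at small $s$.
- For $1\le p\le3$, one has $Q(0^+)=\infty$.
- For $p>3$, all three moments in $Q$ are finite at $s=0$.

The resulting values are as follows.

| Case | $\beta_c$ | $\chi_e$ for β > 0 |
|---|---|---|
| χ < 0, any α | 2 | 0 if $\beta<\beta_c$; ∞ if $\beta>\beta_c$ |
| χ > 0, 1/2 < α ≤ 1 | $4\alpha-2$ | 0 if $\beta<\beta_c$; ∞ if $\beta>\beta_c$ |
| χ > 0, 1/4 ≤ α ≤ 1/2 | 0 | ∞ |
| χ > 0, 1/6 ≤ α < 1/4 | 0 | $\gamma_2^b/\gamma_1^{\beta+1}$ |
| χ > 0, α < 1/6 | $\gamma_2^2/(\gamma_1\gamma_3-\gamma_2^2)$ | $\gamma_2^b/\gamma_1^{\beta+1}$ |

In the first two rows, the value at $\beta=\beta_c$ is

$$\chi_e=c\,(1-p)^{1/p-1}\Big(\frac{\sin\pi p}{p}\Big)^{1/p}.\tag{9}$$

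**Theorem 1.** *Let $0<\alpha\le1$ and $\beta\ge0$. The bound states with energy outside the band are counted as follows.*

1. *If $\beta\le\beta_c$, then $\chi_c=\chi_e$. There is exactly one state for $|\chi|>\chi_c$, and none otherwise.*
2. *If $\beta>\beta_c$, then $\chi_c=Y(s_c)>0$, where $s_c$ is the unique root of $\beta Q=1$. There is no state for $|\chi|<\chi_c$, one for $|\chi|=\chi_c$, two for $\chi_c<|\chi|<\chi_e$, and one for $|\chi|\ge\chi_e$.*

*The only other bound state lies exactly at the upper band edge. It exists if and only if $\alpha<1/4$ and $\chi=\gamma_2^b/\gamma_1^{\beta+1}$.*

*Proof.* By Lemma 1 and Eq. (6), $Y$ is strictly increasing in the first case. In the second case it decreases strictly up to $s_c$ and increases strictly afterwards. In both cases $Y\sim s$ at infinity, which gives the counts. A root at $s=0$ is normalizable exactly when $m_2(0)<\infty$, that is, when $p>2$. ∎

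### *(a) Linear case (β = 0)*

Here $\chi_c=F(0^+)$. This vanishes unless χ > 0 and α < 1/2, in which case

$$\chi_c=\frac1{\gamma_1}=\frac{\Gamma(1-\alpha)^2}{\Gamma(1-2\alpha)} .$$

A weak positive impurity therefore does not bind for α < 1/2, contrary to the statement in Ref. [2]. This agrees with the known Hardy inequality for these exponents [11].

Equation (8) also gives the transmission. The integral term in Eq. (7) is bounded in $y$, so its Fourier coefficients decay. The outgoing Green function thus tends to $ie^{ik|n|}/v$ at large $|n|$. For either sign of χ, with $v=\epsilon_+'$, the transmitted amplitude is $1+i\chi/[v-\chi(\kappa+i)]$, and

$$t(k)=\frac{(v-\chi\kappa)^2}{(v-\chi\kappa)^2+\chi^2}.$$

This agrees with Ref. [2] at α = 1. For α < 1 it has a new feature, total reflection at χκ = v.

### *(b) Nonlinear case (β > 0)*

For the Kerr impurity, β = 2, Theorem 1 gives four regimes for the states outside the band.

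- For χ < 0, and for either sign at α = 1, there is one state. By Eq. (9) it exists for $|\chi|>\chi_c=\alpha4^\alpha/2$.
- For χ > 0 and $1/4\le\alpha<1$, there are two states for all $\chi>\chi_c$.
- For χ > 0 and $\alpha_*<\alpha<1/4$, the second state exists only in the window $\chi_c<\chi<\gamma_2/\gamma_1^3$.
- For χ > 0 and $\alpha\le\alpha_*$, there is never a second state, and $\chi_c=\gamma_2/\gamma_1^3$.

Here $\alpha_*$ is the root of $\gamma_1\gamma_3/\gamma_2^2=3/2$ in $(0,1/6)$. It is unique because

$$\log\frac{\gamma_1\gamma_3}{\gamma_2^2}=\sum_{n\ge2}\frac{\zeta(n)}{n}(2^n-2)(1+3^n-2^{n+1})\,\alpha^n$$

has positive coefficients and diverges at α = 1/6. Tabulated values of Γ place it between 1/8 and 1/7.

Stability follows the familiar slope criterion [12], which can be proved directly for this model.

**Theorem 2.** *Let $\beta>0$ and $s>0$. A bound state with $Y'(s)>0$ is orbitally stable in $\ell^2$. One with $Y'(s)<0$ is linearly unstable. Hence for every $|\chi|>\chi_c$ the state farthest from the band is stable, and a second state outside the band is unstable.*

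*Proof.* Let $y=|C_0|^2$. The conserved energy is $H=\langle\epsilon|\hat C|^2\rangle-|\chi|y^{1+b}/(1+b)$. For σ > 0 write $\hat C=C_0F(\sigma)/(\sigma+\epsilon)+\hat\eta$. Since $\langle\hat\eta\rangle=0$,

$$H+\sigma N=U_\sigma(y)+\langle(\sigma+\epsilon)|\hat\eta|^2\rangle,\qquad U_\sigma(y)=F(\sigma)y-\frac{|\chi|y^{1+b}}{1+b}.\tag{10}$$

The function $U_\sigma$ attains its maximum $d(\sigma)$ at $y_\sigma=(F(\sigma)/|\chi|)^{1/b}$. This gives a barrier:

$$H+\sigma N<d(\sigma)\quad\Longrightarrow\quad y(t)\ne y_\sigma\ \text{ for all }t.\tag{11}$$

Moreover, $d'(\sigma)=F'(\sigma)y_\sigma=(Y(\sigma)/|\chi|)^{1/b}$.

On the bound state, $H+\sigma N=d(s)+\sigma-s$, which is the tangent to $d$ at $s$. If $Y'(s)>0$, then $d$ is strictly convex near $s$. The hypothesis of (11) then holds at $\sigma=s\pm\delta$ for small δ, and it persists for nearby initial data. For those data $y(t)$ stays in $(y_{s-\delta},y_{s+\delta})$. Equation (10) at σ = s gives $s\|\eta\|^2\le H+sN-U_s(y)$. The right side is uniformly small when δ and the initial perturbation are small, which proves stability.

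For instability, take $\phi_0>0$ and insert $e^{ist}(\phi+e^{rt}\eta)$ in Eq. (2), with $r>0$. The linearized equation is

$$(s-ir+\epsilon)\hat\eta=F(s)(\eta_0+\beta\operatorname{Re}\eta_0).$$

It has a nonzero solution if

$$\beta F(s)\operatorname{Re}\frac1{F(s-ir)-F(s)}=1 .$$

The left side is continuous in $r$. It tends to 0 as $r\to\infty$, and to $-\beta FF''/(2F'^2)=\beta Q(s)$ as $r\to0$. If $Y'(s)<0$, then $\beta Q>1$ and a root exists. ∎

### *(c) Selftrapping*

By Theorem 2, for $|\chi|>\chi_c$ an open set of initial conditions stays trapped forever. Below $\chi_c$ there is no stationary mode, but this alone does not exclude a quasiperiodic or chaotic localized motion. Our main result does.

**Theorem 3.** *Assume one of the following:*

*(i) $1/2\le\alpha\le1$, $\beta\ge2$ and $|\chi|<\chi_c$;*

*(ii) $0<\alpha\le1$, $\beta=2$, $\chi<0$ and $|\chi|<\chi_c=\alpha4^\alpha/2$;*

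*(iii) $0<\alpha<1/2$, $\beta\ge0$ and $0\le\chi<1/\gamma_1$.*

*Then, for every site $n$,*

$$\lim_{T\to\infty}\frac1T\int_0^T|C_n(t)|^2\,dt=0,$$

*uniformly over all initial conditions with $N\le1$. In cases (i) and (ii) the threshold is optimal.*

The proof uses a virial identity with a weight $a(k)$ adapted to the bound state at threshold. We construct this weight first.

**Lemma 2.** *For the exponents and signs in (i) and (ii), there is an odd function $a\in C^1[-\pi,\pi]$, positive on $(0,\pi)$ and zero at π, such that $X=av$ is bounded and, for all $\psi\in L^2$,*

$$\left|\Big\langle\frac{a'+\beta+1}{\beta+2}\,\psi\Big\rangle\right|^{\beta+2}\le\frac1{\chi_c}\,\langle|\psi|^2\rangle^{b}\,\langle X|\psi|^2\rangle .\tag{12}$$

*Proof.* Steps 1–3 treat case (i) with $\beta>\beta_c$. The rest of case (i) has $\beta=\beta_c=2$. It reduces to case (ii), because $\epsilon_+=\epsilon_-$ at α = 1.

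*Step 1: the weight.* Evaluate $m_j$ and $h$ at $s_c$. Put $Z=s_c+\epsilon(k)$, $\ell=bh$, and

$$a(k)=Z(k)^2\int_0^k\Big(\frac{2\ell}{Z^3}-\frac{\beta+1}{Z^2}\Big)dq .$$

The integral up to π equals $\pi m_2(\beta Q-1)=0$. The integrand changes sign once, from positive to negative, so $a>0$ on $(0,\pi)$. Since $v$ is bounded, $X$ vanishes at 0 and π. Differentiation gives

$$a'=2P-\beta-1,\qquad P\equiv\frac{X+\ell}{Z}.\tag{13}$$

The factor multiplying ψ in (12) is therefore $P/(1+b)$. By the Cauchy–Schwarz inequality, for any μ > 0,

$$\Big|\Big\langle\frac{P\psi}{1+b}\Big\rangle\Big|^2\le J(\mu)\,\langle(X+\mu)|\psi|^2\rangle,\qquad J(\mu)\equiv\frac1{(1+b)^2}\Big\langle\frac{P^2}{X+\mu}\Big\rangle .\tag{14}$$

*Step 2: a monotonic quantity.* Let $\theta=b/(1+b)\ge1/2$ and $\Lambda=X'/(X^\theta P^2)$ on $(0,\pi)$. Then

$$X^\theta P^2\Lambda'=X''-\theta\frac{X'^2}{X}-2\frac{X'P'}{P}.$$

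By Eq. (13), $X''=2P'v+2a'v'+av''$ and $X'=P'Z+Pv$. Also $X'=a'v+av'$. Substituting these expressions,

$$X^\theta P^2\Lambda'=av''-\frac{2ZP'^2}{P}-\frac{(a'v-av')^2}{2X}-\Big(\theta-\frac12\Big)\frac{X'^2}{X}.\tag{15}$$

For $\epsilon_+$ with $1/2\le\alpha\le1$,

$$v''=-v\Big[\alpha^2+\frac{(2\alpha-1)(1-\alpha)}{2\sin^2(k/2)}\Big]<0 .$$

The same sign holds for $\epsilon_-$, since $v_-(k)=v_+(\pi-k)$. Hence Λ is strictly decreasing.

It follows that $X$ rises to a single maximum $x_m$ and then falls. On each of the two branches, $P^2|dk|=X^{-\theta}|dX|/|\Lambda|$, and $1/|\Lambda|$ increases with $X$. Adding the two branches,

$$J(\mu)=\int_0^\infty\frac{w(x)\,x^{-\theta}}{x+\mu}\,dx,\tag{16}$$

where $w$ is increasing on $(0,x_m)$ and zero beyond $x_m$.

*Step 3: comparison with a pure power.* Integration by parts and Eq. (13) give

$$\langle X/Z^2\rangle=\langle a'/Z\rangle=2\langle X/Z^2\rangle+2\ell m_2-(\beta+1)m_1 .$$

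Since $\ell m_2=bm_1$, this means $\langle X/Z^2\rangle=m_1$. Consequently,

$$J(\ell)=\frac{m_1}{1+b},\qquad -J'(\ell)=\frac{m_2}{(1+b)^2}=\frac{\theta J(\ell)}{\ell}.$$

Thus $J$ is tangent at μ = ℓ to $J_0(\mu)=J(\ell)(\ell/\mu)^\theta$. The function $J_0$ has the form (16) with a constant $w_0$ in place of $w$.

We now use a sign-crossing argument of Karlin–Novikoff type [13]. The measure $d\rho=(w-w_0)x^{-\theta}dx$ is nonnegative on an interval $(x_1,x_m)$ and nonpositive elsewhere. Tangency says that $d\rho/(x+\ell)^2$ integrates every affine function to zero. Let $L$ be the affine function that agrees at $x_1$ and $x_m$ with the convex function $\Phi(x)=(x+\ell)^2/(x+\mu)$. Then $\Phi-L$ is nonpositive on the interval and nonnegative outside it. Therefore

$$J(\mu)-J_0(\mu)=\int\frac{\Phi-L}{(x+\ell)^2}\,d\rho\le0 .$$

Insert this bound in (14), choose $\mu=b\langle X|\psi|^2\rangle/\langle|\psi|^2\rangle$, and raise to the power $1+b$. We obtain (12) with the constant $m_1^{1+b}h^b=1/Y(s_c)=1/\chi_c$.

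*Step 4: case (ii).* First let α = 1, and take

$$a=\sin k\,(2-\cos k),\qquad Z=2-2\cos k,\qquad \ell=0 .$$

Then Eq. (13) holds with $P=2+\tfrac12Z\cos k$. So do Eqs. (14)–(16), with θ = 1/2. Moreover,

$$\frac{P^2}{4(ZP+\mu)}-\frac1{2Z+\mu}=\frac{(P-2)\,[2ZP+\mu(P+2)]}{4(2Z+\mu)(ZP+\mu)} .$$

The right side is uniformly bounded. As μ → 0 it tends to $\tfrac18\cos k$, whose average is zero. Since $\langle(2Z+\mu)^{-1}\rangle=[\mu(\mu+8)]^{-1/2}$, we get $J-J_0\to0$ as μ → 0, where now $J_0=(8\mu)^{-1/2}$.

By (16), $\sqrt\mu\,J\to\pi w(0^+)$, so $w(0^+)=w_0$. Hence $d\rho$ is nonnegative below $x_m$ and nonpositive above it. For $0<\mu'<\mu$ the ratio $(x+\mu')/(x+\mu)$ increases with $x$, so

$$J(\mu)-J_0(\mu)\le\frac{x_m+\mu'}{x_m+\mu}\,[J(\mu')-J_0(\mu')].$$

Letting μ′ → 0 gives $J\le J_0$. The same choice of μ as in Step 3 yields (12) with $\chi_c=2$.

For α < 1 we keep this function $a$. Now

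$$v_-=\alpha W\cos^{2\alpha-1}(k/2)\,\sin(k/2)\ \ge\ \frac{\alpha W}{4}\,2\sin k$$

on $(0,\pi)$, and $av_-$ remains bounded. Hence (12) holds with $\chi_c=\alpha W/2$. ∎

*Proof of Theorem 3.* We show that the only invariant probability measure of the flow is concentrated at $C=0$. The idea that a limiting motion has no frequencies inside the band is taken from work on global attraction by Komech and Komech [14].

*An invariant measure.* The ball $N\le1$ with the weak topology is compact and metrizable. The flow is continuous on it. Indeed,

$$C_0(t)=\langle e^{-i\epsilon t}\hat C(0)\rangle+i\int_0^t\langle e^{-i\epsilon(t-t')}\rangle f(t')\,dt' .$$

For weakly convergent data the first term converges locally uniformly in $t$. Gronwall's inequality gives the same for $C_0(t)$, and Duhamel's formula then gives weak convergence of $C(t)$.

Suppose the conclusion fails along some sequence of initial data and times $T_j\to\infty$. By the Krylov–Bogoliubov construction, a subsequence of the corresponding time averages converges to an invariant probability measure on the ball. Its expectation $\mathbb E$ satisfies $\mathbb E|C_n|^2>0$.

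*Its frequency spectrum.* Time translation acts on the square-integrable functions of this measure as a strongly continuous unitary group $e^{itD}$. Equation (2) becomes $(D+\epsilon(k))\hat C(k)=f$ for almost every $k$. The self-adjoint operator $D$ has at most countably many eigenvalues, so $\hat C(k)=(D+\epsilon(k))^{-1}f$ for almost every $k$. If ν is the spectral measure of $f$, then

$$\mathbb E|\hat C(k)|^2=\int\frac{d\nu(\sigma)}{(\sigma+\epsilon(k))^2},\qquad \mathbb E\,\bar f\,\hat C(k)=\int\frac{d\nu(\sigma)}{\sigma+\epsilon(k)}.\tag{17}$$

Averaging over $k$ gives $\int m_2\,d\nu=\mathbb EN\le1$. Thus ν is carried by the set where $m_2<\infty$. This set consists of the complement of $[-W,0]$ and, if α < 1/4, one endpoint. The same bound justifies the interchanges of integrals below.

*Cases (i) and (ii).* For every σ with $m_2(\sigma)<\infty$, integration by parts gives

$$\Big\langle\frac{X}{(\sigma+\epsilon)^2}\Big\rangle=\Big\langle\frac{a'}{\sigma+\epsilon}\Big\rangle .$$

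The boundary terms vanish even at the exceptional endpoint, because there $a$ vanishes linearly while $\sigma+\epsilon$ vanishes with exponent $2\alpha<1$. Together with (17), this is the virial identity

$$\mathbb E\langle X|\hat C|^2\rangle=\mathbb E\,\bar f\,\langle a'\hat C\rangle .\tag{18}$$

Let $u=\langle(a'+\beta+1)\hat C\rangle/(\beta+2)$, so that $\langle a'\hat C\rangle=(\beta+2)u-(\beta+1)C_0$. The convex function $|u|^{\beta+2}$ lies above its tangent plane at $C_0$, which means

$$|C_0|^\beta\operatorname{Re}\,\bar C_0\,[(\beta+2)u-(\beta+1)C_0]\le|u|^{\beta+2}.$$

Combining this with (18), (12) and $N\le1$,

$$\mathbb E\langle X|\hat C|^2\rangle\ \le\ |\chi|\,\mathbb E|u|^{\beta+2}\ \le\ \frac{|\chi|}{\chi_c}\,\mathbb E\langle X|\hat C|^2\rangle .$$

Since $|\chi|<\chi_c$ and $X>0$ almost everywhere, $C=0$ almost surely. This contradicts $\mathbb E|C_n|^2>0$. Optimality follows from Theorem 2.

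*Case (iii).* Here $C_0=g(D)f$, with $0<g\le\gamma_1$ for $\sigma\ge0$ and $g<0$ for $\sigma<-W$. Split $C_0=u_++u_-$ according to these two frequency ranges. Then

$$\int|g|\,d\nu=\operatorname{Re}\mathbb E(\bar u_+-\bar u_-)f=\chi\,\mathbb E\,|C_0|^\beta(|u_+|^2-|u_-|^2).$$

Since $|C_0|\le1$, the right side is at most

$$\chi\,\mathbb E|u_+|^2=\chi\int_{\sigma\ge0}g^2\,d\nu\le\chi\gamma_1\int|g|\,d\nu .$$

As $\chi\gamma_1<1$, we get ν = 0. By (17), $C=0$ almost surely, which is again a contradiction. ∎

Finally, consider a Kerr impurity with the usual initial condition $C_n(0)=\delta_{n,0}$. Here $H=\langle\epsilon\rangle-|\chi|/2$ and $d(\sigma)=F(\sigma)^2/(2|\chi|)$. Jensen's inequality gives $F(\sigma)\le A\equiv\sigma+\langle\epsilon\rangle$. If for some σ > 0

$$|\chi|>A+\sqrt{A^2-F(\sigma)^2},$$

then the barrier (11) applies and $y_\sigma<1$. Hence $|C_0(t)|^2>F(\sigma)/|\chi|$ at all times.

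Let $\chi_{\rm st}$ be the infimum of the positive strengths for which this initial condition leaves a nonzero time-averaged trapped fraction. For α < 1/2, letting σ ↓ 0 and using Theorem 3(iii),

$$\frac1{\gamma_1}\le\chi_{\rm st}\le\langle\epsilon\rangle+\sqrt{\langle\epsilon\rangle^2-\gamma_1^{-2}},\qquad\langle\epsilon\rangle=\frac{\Gamma(1+2\alpha)}{\Gamma(1+\alpha)^2}.$$

Both bounds tend to 1, that is to $V$, as α → 0. Theorem 3 also includes χ = 0. The trapping seen in Ref. [2] at zero strength and small α therefore does not survive at long times on the infinite chain.

## 4. Conclusions

The monotonicity of the phase of the Green function determines all bound states of the fractional impurity. For a positive Kerr impurity, the second state found in Ref. [2] is unstable whenever it lies outside the band. It survives to arbitrarily large strength only for 1/4 ≤ α < 1, and it is absent for α ≤ α_*.

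The stationary threshold is also the exact threshold for the existence of any trapped motion when α ≥ 1/2 and β ≥ 2, and for a negative Kerr impurity at every α. For the standard Kerr chain this threshold is |χ| = 2V.

Three questions remain open. We have not shown that the two thresholds coincide for the remaining nonlinear cases, where Eq. (15) has terms of both signs. The decay in Theorem 3 is proved for time averages, not pointwise in time. The threshold for the particular single-site initial condition, numerically about 3.2V at α = 1 [4], is bounded here but not determined.

## References

[1] M. I. Molina and G. P. Tsironis, Phys. Rev. B **47**, 15330 (1993); G. P. Tsironis, M. I. Molina and D. Hennig, Phys. Rev. E **50**, 2365 (1994).

[2] M. I. Molina, *The fractional nonlinear impurity: A Green function approach*, arXiv:2108.10974.

[3] A. Ramadan and A. G. Stefanov, *On the standing waves of the Schrödinger equation with concentrated nonlinearity*, arXiv:2009.07214.

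[4] H. Yue, M. I. Molina, P. G. Kevrekidis and N. I. Karachalios, *Self-trapping transition for a nonlinear impurity within a linear chain*, arXiv:1305.3305.

[5] M. I. Weinstein, Nonlinearity **12**, 673 (1999).

[6] D. Hennig, *Nonlinear discrete Schrödinger equations with a point defect*, arXiv:2412.10142.

[7] B. Choi, A. Marstaller and A. Aceves, arXiv:2309.11395; B. Choi, arXiv:2408.11177.

[8] Ó. Ciaurri, L. Roncal, P. R. Stinga, J. L. Torrea and J. L. Varona, Adv. Math. **330**, 688 (2018).

[9] T. Kato, Proc. Japan Acad. **36**, 94 (1960).

[10] N. Aronszajn and W. F. Donoghue, J. Analyse Math. **5**, 321 (1956).

[11] Ó. Ciaurri and L. Roncal, J. Anal. **26**, 211 (2018). For the half-line, see B. Gerhat, D. Krejčiřík and F. Štampach, arXiv:2307.09919.

[12] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973); M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74**, 160 (1987).

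[13] S. Karlin and A. Novikoff, Pacific J. Math. **13**, 1251 (1963).

[14] A. I. Komech and A. A. Komech, Arch. Ration. Mech. Anal. **185**, 105 (2007).
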